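\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\DP}{\mathtt{DP}}

\title{A $1.86$-approximation for the\\ rooted budgeted Steiner tree problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rooted budgeted Steiner tree problem.
Given a graph with edge costs and vertex prizes, a root and a budget, one looks for a tree of maximum prize that contains the root and fits in the budget.
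This is the maximization counterpart of the $k$-minimum spanning tree problem ($k$-MST).
We prove that every $\alpha$-approximation for $k$-MST yields an $(\alpha+\epsilon)$-approximation for it, with no violation of the budget, and that its rooted and unrooted versions are equally approximable.
We also give a deterministic $1.86$-approximation.
The previous factors were $4+\epsilon$ for the rooted version and $2$ for the unrooted one.
The main tool is a dynamic program over primal-dual moats whose error is proportional to the excess of a tree, which can be much smaller than its cost.
\end{abstract}

\section{Introduction}

When a network need not reach every client, its cost has to be weighed against the value of the clients it does reach.
The \emph{prize-collecting Steiner tree} problem (PCST) minimizes the cost of a tree plus the prizes it misses.
The \emph{$k$-minimum spanning tree} problem ($k$-MST) minimizes the cost of a tree with at least $k$ vertices.
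A third possibility is to fix the amount that may be spent.

This is the \emph{rooted budgeted Steiner tree problem} (BST).
We are given a connected undirected graph $G=(V,E)$, a root $r$, a cost $c_e\ge0$ for each edge, a prize $p_v\ge0$ for each vertex, and a budget $B\ge0$.
A tree is \emph{rooted} if it contains $r$.
The goal is a rooted tree of cost at most $B$ whose vertices have the largest total prize.
This prize is denoted by $\opt$.
A $\beta$-approximation is a polynomial-time algorithm that returns a rooted tree of cost at most $B$ and prize at least $\opt/\beta$.
In the \emph{unrooted} version, the tree need not contain~$r$.

\subsection{Related works}

For the minimization problems, factor $2$ is classical.
It was obtained for PCST by Goemans and Williamson~\cite{GW}, for $k$-MST by Garg~\cite{Garg}, and for their common generalization, $k$-PCST, by Pedrosa and Rosado~\cite{PR}.
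In a recent preprint, Gholami et al.~\cite{GHJMY} gave a $1.94281$-approximation for $k$-MST.
It rests on an algorithm for PCST that preserves Lagrangean multipliers and whose factor approaches $2\sqrt2-1$.

The budgeted problem was studied by Johnson, Minkoff and Phillips~\cite{JMP}, who derived a $(5+\epsilon)$-approximation for the unrooted version from an algorithm for $k$-MST.
Levin~\cite{Levin} lowered this to $4+\epsilon$.
Paul et al.~\cite{Paul} stated factor $2$ for both versions, but an erratum~\cite{Erratum} withdrew the rooted claim and kept the unrooted one.

To our knowledge, the best factor for the rooted version comes from orienteering, as observed by Blum et al.~\cite{Blum}.
A doubled rooted tree of cost $B$ is covered by two rooted walks of length at most $B$.
Hence the $(2+\epsilon)$-approximation for orienteering of Chekuri, Korula and P\'al~\cite{CKP} gives factor $4+\epsilon$ for BST.

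\subsection{Our results}

We show that neither the root nor the strictness of the budget makes BST harder to approximate.
Suppose that an algorithm collects prize $\opt/\beta$, but overspends by a small fraction of $B$ plus a constant multiple of the largest distance from the root.
Theorem~\ref{thm:reduction} turns any such algorithm into a $(\beta+\epsilon)$-approximation that respects the budget.
This has three consequences.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every $\alpha$-approximation for $k$-MST gives an $(\alpha+\epsilon)$-approximation for BST (Corollary~\ref{cor:kmst}). With the algorithm of \cite{Garg} or \cite{PR}, this restores the withdrawn factor $2$, up to~$\epsilon$.
\item The rooted and unrooted versions admit the same factors, up to $\epsilon$ (Corollary~\ref{cor:unrooted}).
\item Both versions have a deterministic $1.86$-approximation (Theorem~\ref{thm:main}).
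\end{enumerate}
Only (iii) depends on the preprint~\cite{GHJMY}.
We do not improve the factors known for the minimization problems.

\subsection{Algorithm's overview}

If every vertex is close to the root, then a tree of cost $\alpha B$ is easy to use.
We split it into small pieces, keep the best $1/\alpha$ fraction, and join them to the root.
In general this fails.
An optimal tree may spend almost all of its budget on a few long paths, with nearly all the prize at their far ends.
Then even an error of $\epsilon B$ in the cost cannot be repaired.

We therefore measure errors against a smaller quantity.
We choose a constant-size set $I$ of vertices of an optimal tree, and call the cost of the tree minus the cost of a minimum spanning tree of $I$ its \emph{excess}.
One exchange saves a fixed fraction of the excess and loses little prize.
So we can afford any error that is a small enough fraction of the excess.

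To reach this precision, we partition the vertices along moats that the tree crosses only a few times.
A first round uses moats grown around $I$, and leaves at most twice the excess inside the parts.
A constant number of further rounds use the moats of Goemans and Williamson.
After them, most of the remaining cost lies in parts where the tree stays close to its entry points, and where these points are cheap to connect.
Such parts are in the easy case above.
A dynamic program guesses the edges between parts and pays for them exactly.

Guessing the edges in lightly crossed sets of a laminar dual solution, for a constant number of rounds, is an idea of Traub, Vygen and Zenklusen~\cite{TVZ}, who used $T$-join duals to reduce path TSP to TSP.
The excess of a single path is due to Blum et al.~\cite{Blum}.
What is new here is the exchange and the first round, which make the error proportional to the excess of a tree with many branches.

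For factor $1.86$, we use a Lagrangean search, as in \cite{CRW,Garg,PR}, to get one tree below the budget and one above it.
We add pieces of the larger tree to the smaller one, and remove the parts of the smaller one that become unnecessary.

\subsection{Text organization}

Section~\ref{sec:prelim} fixes the notation and the two kinds of moats.
Section~\ref{sec:structure} decomposes a near-optimal tree, and Section~\ref{sec:dp} gives the dynamic program.
Section~\ref{sec:pieces} shows how to pick pieces from one or two trees.
Section~\ref{sec:main} proves factor $1.86$, and Section~\ref{sec:final} lists some open questions.

\section{Definitions and preliminaries}
\label{sec:prelim}

We replace $G$ by its metric closure.
Thus $G$ is complete and the costs satisfy the triangle inequality, with zero costs allowed.
Any connected subgraph of the closure can be turned into a tree of the original graph with no larger cost and no smaller prize.

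Let $n=|V|$.
We write $c(H)$ for the cost of a subgraph or edge set $H$, and $p(H)$ for the prize of a subgraph or vertex set $H$.
The edges of $H$ with exactly one end in $S$ form the set $\delta_H(S)$, and we say that they \emph{cross} $S$.
For $I\subseteq V$, let $c(v,I)$ be the distance from $v$ to $I$, and let $\mst(I)$ be the cost of a minimum spanning tree of $G[I]$.
The \emph{radius} of an instance is $\rho=\max_v c_{rv}$.

\begin{definition}
\label{def:relaxed}
An algorithm is a \emph{relaxed $\beta$-approximation} if, for every fixed $\eta\in(0,1]$, there is a constant $\Gamma$ with the following property.
On every instance with integer prizes, the algorithm returns a rooted tree of prize at least $\opt/\beta$ and cost at most
\[
(1+\eta)B+\Gamma\rho,
\]
in time polynomial in the input size and in $p(V)$.
\end{definition}

A \emph{moat system} $(\cL,y)$ consists of a laminar collection $\cL$ of subsets of $V$, called \emph{moats}, and values $y_S>0$ for $S\in\cL$.
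We require that the values of the moats crossed by any edge $e$ add up to at most $c_e$.
Hence, for every subgraph $H$ and every $\cL'\subseteq\cL$,
\begin{equation}
\label{eq:pack}
\sum_{S\in\cL'}y_S\,|\delta_H(S)|\;\le\; c\Bigl(\bigcup_{S\in\cL'}\delta_H(S)\Bigr)\;\le\; c(H).
\end{equation}

A \emph{pattern} on a set $I\subseteq V$ is a partition $\cP$ of $I$.
An edge set $H$ \emph{connects} $\cP$ if each class lies in one component of $(V,H)$.
A set $S$ \emph{separates} $\cP$ if some class has vertices both in $S$ and outside $S$.
The following is the guarantee of the primal-dual algorithm for Steiner forest.

\begin{lemma}[Goemans and Williamson~\cite{GW}]
\label{lem:gw}
Given a pattern $\cP$, a deterministic polynomial-time algorithm finds a forest $F(\cP)$ that connects $\cP$ and a moat system $(\cL,y)$, such that every moat separates $\cP$ and $c(F(\cP))\le2\sum_S y_S$.
\end{lemma}

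We call these the \emph{moats of the pattern} $\cP$.
We also need the standard moats obtained by growing balls around a set.
They account for a spanning tree without losing a factor of~$2$.

\begin{lemma}
\label{lem:balls}
Given a nonempty $I\subseteq V$, one can compute in polynomial time a moat system $(\cL,y)$ such that every moat meets $I$, and every tree $K$ with vertex set $I$ satisfies
\[
\sum_S y_S\,|\delta_K(S)|\ge\mst(I).
\]
\end{lemma}

\begin{proof}
For $\tau\ge0$, join two vertices of $I$ when their distance is at most $2\tau$.
Call the components of this graph clusters, and let $\kappa_\tau$ be their number.
With each cluster $C$, associate the set $\{v: c(v,C)\le\tau\}$.
For fixed $\tau$ these sets are disjoint, and as $\tau$ increases they only grow and merge.
So they form a laminar collection, which can be computed by sorting the distances and half-distances.
Let $y_S$ be the measure of the set of times $\tau$ at which $\kappa_\tau\ge2$ and $S$ is associated with a cluster.
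Keep the sets with $y_S>0$.

Consider an edge $uv$, and let $t=(c(u,I)+c_{uv}+c(v,I))/2$.
By the triangle inequality, $t\ge c(u,I)$ and $t\ge c(v,I)$.
From time $t$ on, the vertices of $I$ nearest to $u$ and to $v$ are in the same cluster, so $u$ and $v$ are in the same set.
Before time $c(u,I)$, no set contains $u$, and likewise for $v$.
Thus the moats crossed by $uv$ have total value at most $(t-c(u,I))+(t-c(v,I))=c_{uv}$.

At time $\tau$, at least $\kappa_\tau-1$ edges of $K$ join distinct clusters, and each crosses two sets.
The sum in the statement is therefore at least $2\int_0^\infty(\kappa_\tau-1)\,d\tau$.
This equals $\mst(I)$, since a minimum spanning tree of $G[I]$ has exactly $\kappa_\tau-1$ edges of cost above~$2\tau$.
\end{proof}

We call these the \emph{moats of the set} $I$.
For an integer $b$, consider the moats of all sets of at most $b$ vertices and of all patterns on at most $b$ vertices.
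Let $\cU_b$ consist of $V$ and of all nonempty intersections of at most $b$ sets, each of which is such a moat or the complement of one.
For fixed $b$, the collection $\cU_b$ can be listed in polynomial time.

\section{The structure of a near-optimal tree}
\label{sec:structure}

The constructions in this section are used only in the analysis.

\subsection{Saving a fraction of the excess}

\begin{definition}
Let $T$ be a rooted tree.
A set $I$ with $r\in I\subseteq V(T)$ is a \emph{frame} of $T$ if there is a tree $K$ with vertex set $I$ such that the paths of $T$ between the ends of the edges of $K$ are pairwise edge-disjoint.
The \emph{excess} of $T$ over $I$ is $c(T)-\mst(I)$.
\end{definition}

The excess is non-negative, because $c(T)\ge c(K)\ge\mst(I)$.

\begin{lemma}
\label{lem:slack}
For every integer $m\ge3$, there are a rooted tree $T$ and a frame $I$ of $T$, with excess $X$, such that
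\[
|I|\le2m,\qquad p(T)\ge\Bigl(1-\frac2m\Bigr)\opt,\qquad c(T)+\frac{X}{3m}\le B.
\]
\end{lemma}

\begin{proof}
Let $T^*$ be an optimal tree, rooted at $r$.
In a copy of $T^*$, repeatedly select a deepest vertex whose remaining subtree has prize above $\opt/m$, and delete that subtree.
Fewer than $m$ vertices are selected.
Together with $r$, they form a set $I_0$ with $|I_0|\le m$, and every connected subgraph of $T^*-I_0$ has prize at most $\opt/m$.

Let $T_0$ be the minimal subtree of $T^*$ containing $I_0$.
Let $I$ consist of $I_0$ and the vertices of degree at least three in $T_0$.
Then $|I|\le2m$, and $I$ splits $T_0$ into $|I|-1$ paths, whose pairs of ends form a tree $K$ on $I$.
So $I$ is a frame of $T^*$. Let $X^*$ be the excess.

For $e\in E(K)$, let the \emph{link} $L_e$ be the corresponding path, together with the subtrees of $T^*$ hanging from its inner vertices.
The vertices of $L_e$ outside $I$ have prize at most $\opt/m$.
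The rest of $T^*$ consists of components of $T^*-V(T_0)$, each attached to $I$ by one edge and each of prize at most $\opt/m$.
Gather them into groups, closing a group as soon as its prize exceeds $\opt/m$.
There are at most $m$ groups, each of prize at most $2\opt/m$.

Let $M$ be a minimum spanning tree of $G[I]$.
By the exchange theorem for matroid bases~\cite{Brualdi}, there is a bijection $g:E(K)\to E(M)$ such that $K-e+g(e)$ is a spanning tree of $G[I]$ for every $e$.
Consider two kinds of operations on $T^*$:
\begin{itemize}[itemsep=0pt]
\item delete one group, with its attaching edges;
\item replace one link $L_e$ by the single edge $g(e)$.
\end{itemize}
Each operation, applied alone, gives a rooted tree with frame $I$ and loses prize at most $2\opt/m$.
There are at most $3m$ operations, and their savings in cost add up to $c(T^*)-c(M)=X^*$.
Let $T$ be the result of one that saves at least $X^*/(3m)$.
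(If there is no operation, then $T^*$ is a single vertex, and we take $T=T^*$.)
The excess of $T$ is $X\le X^*$, so $c(T)\le B-X/(3m)$.
\end{proof}

\subsection{Cutting along moats}

Fix $T$, $I$ and $X$ as in Lemma~\ref{lem:slack}.
For $U\subseteq V$, let $T[U]$ be the forest induced by $U\cap V(T)$ in $T$, and call $w(U)=c(T[U])$ the \emph{weight} of $U$.
The \emph{interface} $\partial U$ consists of the vertices of $U$ incident with $\delta_T(U)$, together with $r$ if $r\in U$.
Every component of $T[U]$ meets $\partial U$.
These components define a pattern $\cP_U$ on $\partial U$.

Choose a vertex of $T[U]$ farthest from $\partial U$, and let $\rho(U)$ be its distance to $\partial U$.
Adding this vertex to the class of its component gives a pattern $\cP_U^+$.
Let $Y(U)$ be the total value of the moats of $\cP^+_U$.
If $U$ misses $T$, both patterns are empty and $\rho(U)=Y(U)=0$.
The next lemma shows that $Y(U)$ controls both the cost of connecting the interface and the distance to it.

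\begin{lemma}
\label{lem:Y}
For every $U\subseteq V$,
\[
Y(U)\le w(U),\qquad \rho(U)\le2Y(U),\qquad c(F(\cP_U))\le4Y(U).
\]
\end{lemma}

\begin{proof}
The forest $T[U]$ connects $\cP^+_U$, so it crosses every moat of this pattern.
The first bound follows from~\eqref{eq:pack}.
The forest $F(\cP^+_U)$ costs at most $2Y(U)$ and joins the chosen vertex to $\partial U$, which gives the second bound.
This forest also connects $\cP_U$.
By~\eqref{eq:pack}, the moats of $\cP_U$ have total value at most $2Y(U)$, and Lemma~\ref{lem:gw} gives the third bound.
\end{proof}

A \emph{decomposition} is a laminar collection $\cD$ of nonempty sets that contains $V$, and in which every non-minimal member is the disjoint union of two members.
Its minimal members are called \emph{cells}. They partition $V$.

\begin{lemma}
\label{lem:decomp}
For every integer $\ell\ge2$, there are a constant $b$, depending only on $m$ and $\ell$, and a decomposition $\cD\subseteq\cU_b$, such that $|\partial U|\le b$ for all $U\in\cD$, and
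\[
\sum_{\text{cells }C}w(C)\le2X,\qquad \sum_{\text{cells }C}Y(C)\le\frac{6X}{\ell}.
\]
\end{lemma}

\begin{proof}
We start with $\cD=\{V\}$ and refine cells in rounds.
To \emph{refine} a cell $U$ by a laminar collection $\cL'$, take each $S\in\cL'\cup\{V\}$, and let $S_1,\dots,S_t$ be the maximal members of $\cL'$ properly contained in $S$.
Add to $\cD$ the nonempty sets among
\begin{equation}
\label{eq:regions}
W_i=(U\cap S)\setminus(S_1\cup\dots\cup S_i),\qquad 0\le i\le t.
\end{equation}
Since $W_{i-1}$ is the disjoint union of $W_i$ and $U\cap S_i$, the result is a decomposition.
An edge of $T[U]$ that crosses a member of $\cL'$ has its ends in different new cells.
By~\eqref{eq:pack}, the new cells have total weight at most
\begin{equation}
\label{eq:drop}
w(U)-\sum_{S\in\cL'}y_S\,|\delta_{T[U]}(S)|,
\end{equation}
whenever $\cL'$ is part of a moat system with values $y$.

\medskip\noindent\textbf{Round $0$.}
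Take the moats of the set $I$, and let $K$ be the tree from the definition of a frame.
Write $n_S=|\delta_T(S)|$ and $k_S=|\delta_K(S)|$.
Then $k_S\le n_S$ and $k_S<2m$.
By~\eqref{eq:pack} and Lemma~\ref{lem:balls},
\[
\sum_S y_S(n_S-k_S)\le c(T)-\mst(I)=X.
\]
Refine $V$ by the collection $\cL'$ of moats with $n_S\le4m$.
Every other moat has $k_S\le n_S-k_S$, so $\sum_{S\notin\cL'}y_Sk_S\le X$.
Therefore
\[
\sum_{S\in\cL'}y_Sn_S\ge\sum_{S\in\cL'}y_Sk_S\ge\mst(I)-X.
\]
By~\eqref{eq:drop}, the cells now have total weight at most $c(T)-\mst(I)+X=2X$.
Later refinements do not increase this total.

\medskip\noindent\textbf{Rounds $1,\dots,\ell^2$.}
Call a cell $U$ \emph{settled} if $Y(U)\le2w(U)/\ell$.
In each round, refine every unsettled cell $U$ by those moats of $\cP^+_U$ that are crossed by at most $\ell$ edges of $T[U]$.
By~\eqref{eq:pack}, the other moats of $\cP_U^+$ have total value at most $w(U)/\ell$.
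So the moats we use have total value at least $w(U)/\ell$, and $T[U]$ crosses each of them.
By~\eqref{eq:drop}, the new cells have total weight at most $(1-1/\ell)w(U)$.

After the last round, the unsettled cells have total weight at most $(1-1/\ell)^{\ell^2}\,2X\le2X/\ell$.
By Lemma~\ref{lem:Y}, they contribute at most $2X/\ell$ to $\sum_C Y(C)$.
The settled cells contribute at most $4X/\ell$.

\medskip\noindent\textbf{The constant $b$.}
Define
\[
b_0=4m(2m+1),\qquad b_j=b_{j-1}+(b_{j-1}+3)\ell,\qquad b=b_{\ell^2}+2.
\]
We claim that every set created up to round $j$ is crossed by at most $b_j$ edges of $T$, and is an intersection of at most $b_j$ moats or complements of moats.
An edge of $T$ crossing the set $W_i$ of~\eqref{eq:regions} either crosses $U$, or is an edge of $T[U]$ crossing one of $S,S_1,\dots,S_i$.

In round $0$, the disjoint sets $S_1,\dots,S_t$ all meet $I$.
So $t\le2m$, and the claim holds.
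In round $j\ge1$, the pattern $\cP_U^+$ has at most $b_{j-1}+2$ vertices, and each $S_i$ contains one of them.
So $W_i$ is obtained from $U$ using at most $b_{j-1}+3$ further moats, each crossed by at most $\ell$ edges of $T[U]$.
The claim follows.
It gives $\cD\subseteq\cU_b$ and $|\partial U|\le b$ for all $U\in\cD$.
\end{proof}

\section{Finding a solution with a relaxed algorithm}
\label{sec:dp}

Assume that we have a relaxed $\beta$-approximation and that the prizes are integers.
Fix $m\ge3$ and let $\eta=1/(36m)$.
Let $\Gamma$ be the constant of Definition~\ref{def:relaxed}, let $\ell=\lceil36m(2\Gamma+4)\rceil$, and take $b$ from Lemma~\ref{lem:decomp}.

We now describe the dynamic program, denoted by $\DP$ and listed in Algorithm~\ref{alg:dp}.
A \emph{state} is a pair $(U,\cP)$, where $U\in\cU_b$ and $\cP$ is a pattern on a set $J\subseteq U$ with $|J|\le b$.
The \emph{reward} of an edge set $H$ for this state is the prize of the vertices of $U$ whose component in $(V,H)$ meets $J$.
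For each integer $0\le q\le p(V)$, the entry $A[U,\cP,q]$ stores a cheapest \emph{candidate} that connects $\cP$ and has reward at least $q$, if there is one.
There are two kinds of candidates.

\medskip\noindent\textbf{Direct candidates.}
If $J=\emptyset$, the only direct candidate is the empty set.
Otherwise, try every $\rho'\in\{c(v,J):v\in U\}$ and every budget
\[
B'\in\{0\}\cup\{(1+\eta)^ic_e: e\in E,\ 0\le i\le\lceil\log_{1+\eta}n\rceil\}.
\]
Take the subgraph induced by $\{v\in U:c(v,J)\le\rho'\}$, contract $J$ into a root of prize $p(J)$, and form the metric closure.
This instance has radius at most $\rho'$.
Run the relaxed algorithm on it with budget $B'$, expand the output into edges of $G$, and add $F(\cP)$.

\medskip\noindent\textbf{Combined candidates.}
Take any two stored entries $H_1$ and $H_2$ of states $(U_1,\cP_1)$ and $(U_2,\cP_2)$, where $U$ is the disjoint union of $U_1$ and $U_2$.
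Take any set $E'$ of edges between the vertices of $\cP_1$ and those of $\cP_2$.
Then $H_1\cup H_2\cup E'$ is a candidate.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\DP$}
\label{alg:dp}
\ForEach{\textnormal{state $(U,\cP)$, in non-decreasing order of $|U|$}}{
  List the direct and combined candidates that connect $\cP$\;
  \For{$q\gets0,\dots,p(V)$}{
    Let $A[U,\cP,q]$ be a cheapest one with reward at least $q$\;
  }
}
Find the largest $q$ such that $H=A[V,\{\{r\}\},q]$ costs at most $B$\;
\Return{\textnormal{a spanning tree of the component of $r$ in $(V,H)$}}
\end{algorithm}

Since $b$ is constant, $\DP$ runs in time polynomial in the input size and in $p(V)$.
To analyze it, let $T$ and $\cD$ be as in Section~\ref{sec:structure}.
For $U\in\cD$, define the following sums over the cells $C\subseteq U$:
\[
q(U)=\sum_C\Bigl\lceil\frac{p(T[C])}{\beta}\Bigr\rceil,\qquad
\mathrm{err}(U)=\sum_C\bigl(3\eta\,w(C)+(2\Gamma+4)Y(C)\bigr).
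\]

\begin{lemma}
\label{lem:dp}
For every $U\in\cD$, the entry $A[U,\cP_U,q(U)]$ exists and costs at most $w(U)+\mathrm{err}(U)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decomp}, $(U,\cP_U)$ is a state.
We use induction on $|U|$.

\textbf{Case 1:} $U$ is a cell.
If $U$ misses $T$, the empty candidate suffices.
Otherwise, take $\rho'=\rho(U)$.
Some tried budget satisfies $w(U)\le B'\le(1+\eta)w(U)$, because $w(U)$ is zero or lies between $c_e$ and $nc_e$ for the longest edge $e$ of $T[U]$.
After contracting $\partial U$, the forest $T[U]$ becomes connected and contains the root.
So the optimum of the contracted instance is at least $p(T[U])$.
Since rewards are integers, the direct candidate has reward at least $q(U)$.
It connects $\cP_U$, and by Lemma~\ref{lem:Y} its cost is at most
\[
(1+\eta)^2w(U)+\Gamma\rho(U)+c(F(\cP_U))\le w(U)+\mathrm{err}(U).
\]

\textbf{Case 2:} $U$ is the disjoint union of $U_1,U_2\in\cD$.
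Let $H_1$ and $H_2$ be the entries given by induction, and let $E'$ be the set of edges of $T$ between $U_1$ and $U_2$.
These edges join $\partial U_1$ to $\partial U_2$, so $H=H_1\cup H_2\cup E'$ is a candidate.
As $w(U)=w(U_1)+w(U_2)+c(E')$, its cost is within the bound.

Consider a path of $T[U]$ with both ends in $\partial U_1\cup\partial U_2$.
It consists of edges of $E'$ and of paths of $T[U_i]$ between vertices of $\partial U_i$, for $i=1,2$.
Since $H_i$ connects $\cP_{U_i}$, the ends of the path are also joined in $H$.
Now $\partial U\subseteq\partial U_1\cup\partial U_2$, so $H$ connects $\cP_U$.
Moreover, every component of $T[U]$ meets $\partial U$, so $H$ joins every vertex of $\partial U_1\cup\partial U_2$ to $\partial U$.
Hence its reward is at least $q(U_1)+q(U_2)=q(U)$.
\end{proof}

\begin{theorem}
\label{thm:reduction}
If BST has a relaxed $\beta$-approximation, then it has a $(\beta+\epsilon)$-approximation for every fixed $\epsilon>0$.
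The reduction is deterministic.
\end{theorem}

\begin{proof}
We first make the prizes small integers.
Delete the vertices at distance more than $B$ from $r$.
The largest remaining prize $p_{\max}$ is at most $\opt$, and we may assume that it is positive.
Round each prize down to a multiple of $p_{\max}/(mn)$, and use this amount as the unit.
The optimum decreases by at most a $1/m$ fraction, and now $p(V)\le mn^2$.

Run $\DP$ on the rounded instance.
By Lemma~\ref{lem:decomp} and the choice of $\eta$ and $\ell$,
\[
\mathrm{err}(V)\le6\eta X+(2\Gamma+4)\frac{6X}{\ell}\le\frac{X}{3m}.
\]
We have $\cP_V=\{\{r\}\}$.
By Lemmas~\ref{lem:dp} and~\ref{lem:slack}, the entry $A[V,\cP_V,q(V)]$ costs at most $c(T)+X/(3m)\le B$.
So $\DP$ returns a feasible tree of rounded prize at least $q(V)\ge p(T)/\beta$.
In the original instance, its prize is at least $(1-1/m)(1-2/m)\opt/\beta$.
It remains to take $m$ large enough.
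\end{proof}

\begin{corollary}
\label{cor:unrooted}
A $\beta$-approximation for either the rooted or the unrooted version gives a $(\beta+\epsilon)$-approximation for the other, for every fixed $\epsilon>0$.
\end{corollary}

\begin{proof}
A rooted algorithm solves the unrooted version by trying every root.
Conversely, the output of an unrooted algorithm can be joined to $r$ at cost at most $\rho$.
This is a relaxed $\beta$-approximation, and Theorem~\ref{thm:reduction} applies.
\end{proof}

\section{Picking pieces of trees}
\label{sec:pieces}

It remains to design relaxed algorithms.
We assume $B>0$, since otherwise it is optimal to take the vertices at distance zero from $r$.
We also assume $p_r=0$, since every solution collects this prize.
Fix $\eta\in(0,1]$, and let
\[
L=\eta B/6,\qquad \Gamma=12/\eta+10.
\]
Call a rooted tree \emph{admissible} if it costs at most $(1+\eta)B+\Gamma\rho$.

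We split a rooted tree $T$ into \emph{pieces} as follows.
Take a deepest vertex whose remaining subtree costs at least $L$.
Every edge costs at most $2\rho$, so each branch below this vertex costs less than $L+2\rho$.
Collect branches until their cost reaches $L$, remove them as one piece, and repeat.
The edges left at the end, if any, form one more piece.

There are at most $c(T)/L+1$ pieces, and each costs at most $2L+2\rho$.
The vertex of a piece nearest to $r$ in $T$ is its \emph{top}, and the piece \emph{owns} its other vertices.
Each vertex of $T-r$ has exactly one owner.
To \emph{buy} a piece means to take its edges and to join its top to $r$, at an extra cost of at most $\rho$.

\subsection{Pieces of one tree}

\begin{lemma}
\label{lem:scale}
Given a rooted tree $T$ with $c(T)>B$, one can find in polynomial time an admissible tree of prize at least $p(T)\,B/c(T)$.
\end{lemma}

\begin{proof}
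Let piece $j$ have cost $a_j$ and own prize $g_j$.
Maximize $\sum_jg_ju_j$ subject to $0\le u_j\le1$, $\sum_ja_ju_j\le B$ and $\sum_ju_j\le B/L+1$.
Setting every $u_j=B/c(T)$ is feasible and gives the required prize.
A basic optimal solution has at most two fractional coordinates.
Buy all pieces with $u_j>0$.
The cost is at most
\[
B+2(2L+2\rho)+(B/L+3)\rho\le(1+\eta)B+\Gamma\rho.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:kmst}
An $\alpha$-approximation for $k$-MST gives an $(\alpha+\epsilon)$-approximation for BST, for every fixed $\epsilon>0$.
\end{corollary}

\begin{proof}
Suppose that the prizes are integers, and attach $np_v$ leaves to each vertex $v$ by edges of cost zero.
A rooted tree can be extended by such leaves to at least $nq+1$ vertices if and only if its prize is at least $q$.
As usual, an algorithm for unrooted $k$-MST can be forced to include $r$, by attaching enough further leaves to $r$ and increasing $k$ by their number.
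So, for each $q=0,\dots,p(V)$, we can find a rooted tree of prize at least $q$ whose cost is within factor $\alpha$ of the minimum.

Keep each such tree if it costs at most $B$, and apply Lemma~\ref{lem:scale} otherwise.
For $q=\opt$, the tree costs at most $\alpha B$, so the result has prize at least $\opt/\alpha$.
Returning the best result is a relaxed $\alpha$-approximation, and Theorem~\ref{thm:reduction} applies.
\end{proof}

\subsection{Pieces of two trees}

Next we extend a tree $T_1$ that is too small by pieces of a tree $T_2$ that is too large.
A vertex of both trees brings no new prize.
However, once it is reached through $T_2$, a part of $T_1$ can be removed.
We choose these parts as in the bound on the loss of a Steiner tree by Karpinski and Zelikovsky~\cite{KZ}.

\begin{lemma}
\label{lem:merge}
Given $s>0$ and rooted trees $T_1$ and $T_2$ with $c(T_1)\le B<c(T_2)$, one can find in polynomial time an admissible tree of prize at least
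\[
sB+\omega-\frac{sB^2}{4(2c(T_2)-B)},
\qquad\text{where }\ \omega=\min_{i=1,2}\bigl(p(T_i)-s\,c(T_i)\bigr).
\]
\end{lemma}

\begin{proof}
Split both trees into pieces, and buy all pieces of $T_1$.
Let $Z$ be the set of vertices other than $r$ that lie in both trees.

\medskip\noindent\textbf{Removable segments.}
Consider a piece $Q$ of $T_1$ with top $a$, and let $Z_Q$ be the set of vertices of $Z$ that it owns.
Let $Q^\circ$ be the minimal subtree of $Q$ containing $Z_Q\cup\{a\}$.
Its \emph{key} vertices are those of $Z_Q\cup\{a\}$ and those with at least two children in $Q^\circ$.
They split $Q^\circ$ into paths.
A \emph{segment} is one of these paths, together with the subtrees of $Q$ hanging from its inner vertices.
A \emph{stub} is a component of $Q-V(Q^\circ)$ attached to a key vertex, together with the attaching edge.
Segments and stubs partition the edges of $Q$.

For a segment or stub $D$, let $N(D)$ be its set of non-key vertices, and define
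\[
\sigma(D)=s\,c(D)-p(N(D)).
\]
To \emph{delete} $D$ means to remove its edges and stop counting the prize of $N(D)$.
Note that $N(D)$ is disjoint from $Z$.

Delete every stub with $\sigma(D)>0$.
Let $c_1$ and $p_1$ be the remaining cost and owned prize of the pieces of $T_1$, and let $\omega_1=p_1-sc_1$.
Then $c_1\le B$ and $\omega_1\ge\omega$.
The remaining stubs have $\sigma(D)\le0$, so
\[
\sum_{\text{segments }D}\sigma(D)\ge sc_1-(p_1-p(Z))=p(Z)-\omega_1.
\]

Each key vertex outside $Z_Q\cup\{a\}$ has at least two segments directly below it.
Declare one with the least $\sigma$ to be \emph{fixed}.
A segment is \emph{removable} if it is not fixed and $\sigma(D)>0$.
Each fixed segment can be matched with its own non-fixed sibling, whose $\sigma$ is at least as large.
Hence
\begin{equation}
\label{eq:half}
\sum_{\text{removable }D}\sigma(D)\ge\frac g2,
\qquad\text{where }\ g=\max\{0,\,p(Z)-\omega_1\}.
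\end{equation}
Since $p(Z)\le p_1$, we have $g\le sc_1$.

From the lower end of a removable segment $D$, follow fixed segments downwards until reaching a vertex $z(D)\in Z_Q$.
Let $j(D)$ be the piece of $T_2$ that owns $z(D)$.
Any collection of removable segments $D$ whose pieces $j(D)$ are bought can be deleted simultaneously.
Indeed, moving upwards from a vertex that is still counted, we reach either the top of its piece or the lower end of a deleted segment $D$.
The former is joined to $r$ directly.
The latter is joined to $r$ through fixed segments and the piece $j(D)$.

\medskip\noindent\textbf{A fractional solution.}
From now on, sums over $D$ range over removable segments.
By~\eqref{eq:half}, there is $t\in[0,1]$ with $t\sum_D\sigma(D)=g/2$, where we take $t=0$ if $g=0$.
Let piece $j$ of $T_2$ have cost $a_j$, and let $g_j$ be the prize that it owns outside $Z$.
For a vector $u$ with coordinates in $[0,1]$, define
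\begin{align*}
\mathrm{cost}(u)&=c_1+\sum_ja_ju_j-t\sum_Dc(D)\,u_{j(D)},\\
\mathrm{prize}(u)&=p_1+\sum_jg_ju_j-t\sum_Dp(N(D))\,u_{j(D)}.
\end{align*}

Write $c_2=c(T_2)$ and $\Lambda=t\sum_Dc(D)$.
If $g>0$, then
\[
s\Lambda=\frac g2+t\sum_Dp(N(D))\le\frac g2+p_1-p(Z)=sc_1-\frac g2.
\]
The bound $s\Lambda\le sc_1-g/2$ also holds if $g=0$.
Set every coordinate of $u$ to
\[
f=\frac{B-c_1}{c_2-\Lambda}\le\frac{B-c_1}{c_2-c_1}\le\frac B{c_2}.
\]
Then $\mathrm{cost}(u)=B$ and $\sum_ju_j\le B/L+1$.
Using $p(Z)\le\omega_1+g$, we get
\[
\mathrm{prize}(u)-sB=\omega_1+f\Bigl(p(T_2)-sc_2-p(Z)+\frac g2\Bigr)\ge\omega-\frac{fg}2.
\]
Moreover,
\[
\frac{fg}2\le\frac{(B-c_1)\,g}{2(c_2-c_1)+g/s}\le\frac{s\,c_1(B-c_1)}{2c_2-c_1}\le\frac{sB^2}{4(2c_2-B)}.
\]
The middle inequality holds because its left side is non-decreasing in $g$, and $g\le sc_1$.
So $\mathrm{prize}(u)$ is at least the value in the statement.

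\medskip\noindent\textbf{Rounding.}
Maximize $\mathrm{prize}(u)$ subject to $0\le u_j\le1$, $\mathrm{cost}(u)\le B$ and $\sum_ju_j\le B/L+1$.
A basic optimal solution has at most two fractional coordinates.
Buy all pieces with $u_j>0$.

Now consider the removable segments whose piece $j(D)$ was bought.
Choose $x_D\in[0,1]$ to minimize $\sum_Dp(N(D))\,x_D$ subject to
\[
\sum_Dc(D)\,x_D\ge t\sum_Dc(D)\,u_{j(D)}.
\]
The choice $x_D=t\,u_{j(D)}$ is feasible, and a basic optimal solution has at most one fractional coordinate.
Delete the segments with $x_D=1$.

The component of $r$ now has prize at least $\mathrm{prize}(u)$.
Each of the at most three roundings adds at most $2L+2\rho$ to the cost, and at most $2B/L+4$ pieces were joined to $r$.
So the total cost is at most
\[
B+3(2L+2\rho)+(2B/L+4)\rho=(1+\eta)B+\Gamma\rho.\qedhere
\]
\end{proof}

\section{The $1.86$-approximation}
\label{sec:main}

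We obtain the two trees from the following result.

\begin{lemma}[Gholami et al.~{\cite[Theorem~2]{GHJMY}}]
\label{lem:lmp}
Fix a rational $\kappa$ with $0<\kappa<3/2-\sqrt2$.
There is a deterministic polynomial-time algorithm that, given non-negative rational costs $c$ and prizes $\pi$ with $\pi_r=0$, returns a rooted tree $H$ such that every rooted tree $O$ satisfies
\[
c(H)\le2\bigl(\pi(H)-\pi(O)+(1-\kappa)\,c(O)\bigr).
\]
\end{lemma}

Take $\kappa=0.0855$ and $\alpha=2(1-\kappa)=1.829$.
For $s>0$, let $H_s$ be the tree returned for $\pi=p/(2s)$.
Choosing $O$ to be an optimal solution of BST gives
\begin{equation}
\label{eq:lmp}
p(H_s)-s\,c(H_s)\ge\opt-\alpha sB.
\end{equation}

\begin{lemma}
\label{lem:relaxed}
BST has a deterministic relaxed $1.8592$-approximation.
\end{lemma}

\begin{proof}
The algorithm tries every integer $P=1,\dots,p(V)$ as a guess for $\opt$.
It returns the best admissible tree produced below, or the root alone if there is none.
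We analyze the guess $P=\opt$.

Let $M=10^4$ and $s_i=iP/(M\alpha B)$ for $i=1,\dots,M$, and compute all trees $H_{s_i}$.
If $c(H_{s_1})\le B$, then this tree has prize at least $(1-1/M)P$ by~\eqref{eq:lmp}.
If $c(H_{s_M})>B$, then \eqref{eq:lmp} gives $p(H_{s_M})\ge s_M\,c(H_{s_M})$, and Lemma~\ref{lem:scale} yields prize at least $s_MB=P/\alpha$.

Otherwise, there is $i$ with $c(H_{s_{i+1}})\le B<c(H_{s_i})$.
Let $T_1=H_{s_{i+1}}$, $T_2=H_{s_i}$, $s=s_i$ and $\omega_0=P-\alpha s_{i+1}B\ge0$.
By~\eqref{eq:lmp} and $s<s_{i+1}$, both trees satisfy $p(T_j)-s\,c(T_j)\ge\omega_0$.
Also,
\[
\alpha sB+\omega_0=(1-1/M)P.
\]
Let $x=B/c(T_2)$, so $0<x<1$.
Lemma~\ref{lem:scale}, applied to $T_2$, and Lemma~\ref{lem:merge} give admissible trees of prize at least
\[
R_1=sB+x\,\omega_0
\qquad\text{and}\qquad
R_2=sB\Bigl(1-\frac{x}{4(2-x)}\Bigr)+\omega_0,
\]
respectively.
Let $\beta=\alpha+0.03=1.859$.
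We claim that $\max\{R_1,R_2\}\ge(\alpha sB+\omega_0)/\beta$.

If $x\ge1/\beta$, then $R_1$ is large enough.
Otherwise, let $\theta=(1/\beta-x)/(1-x)$, which lies in $(0,1)$.
Then
\[
\beta\bigl((1-\theta)R_1+\theta R_2\bigr)=\omega_0+sB\Bigl(\beta-\frac{x(1-\beta x)}{4(1-x)(2-x)}\Bigr).
\]
The last fraction is at most $0.03$ exactly when $1.979x^2-1.36x+0.24\ge0$.
This holds for every $x$, since the discriminant $1.8496-1.89984$ is negative.
The claim follows.

In all cases, the prize is at least $(1-10^{-4})P/1.859\ge P/1.8592$.
\end{proof}

Our final algorithm rounds the prizes and runs $\DP$, using the algorithm of Lemma~\ref{lem:relaxed} for the direct candidates.
Theorem~\ref{thm:reduction} with $\epsilon=0.0008$ gives the rooted case of the following result, and trying every root gives the unrooted case.

\begin{theorem}
\label{thm:main}
The rooted and unrooted budgeted Steiner tree problems have deterministic polynomial-time algorithms that return a tree of cost at most $B$ and prize at least $\opt/1.86$.
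\end{theorem}

\section{Final remarks}
\label{sec:final}

By Corollary~\ref{cor:kmst}, every future improvement for $k$-MST carries over to BST.
The reduction is polynomial for fixed $\epsilon$, but it is far from practical.
Its running time is $n^{O(b^2)}$ times that of the relaxed algorithm, and in our applications $b$ is exponential in a polynomial of $1/\epsilon$.

Two questions remain open.
The first is whether the Lagrangean factor $\alpha$ can be reached for BST without the additional $0.03$, which comes from the overlap of the two trees in Lemma~\ref{lem:merge}.
The second is whether Corollary~\ref{cor:kmst} has a converse, or whether BST is strictly easier to approximate than $k$-MST.

\end{document}
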